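\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\kb}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\chain}{\mathfrak{c}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
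\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Filt}{\operatorname{Filt}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\smd}{\operatorname{\underline{mod}}}
\newcommand{\cmp}{\operatorname{CMP}}
\newcommand{\scmp}{\operatorname{\underline{CMP}}}
\newcommand{\dv}{\operatorname{\underline{dim}}}
\newcommand{\sm}[1]{\begin{smallmatrix}#1\end{smallmatrix}}

\title{Cluster-tilting syzygies over 2-Calabi-Yau tilted algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be a 2-Calabi-Yau tilted algebra. From any maximal chain of torsion classes in $\md B$ we construct a rigid syzygy $U$. We prove that the Calabi-Yau reduction of the stable syzygy category at $U$ is a product of stable module categories of local self-injective algebras. These local algebras are trivial if $B$ is the Jacobian algebra of a nondegenerate quiver with potential that has a reddening sequence, or of a potential that is homogeneous of degree one. In both cases $U$ is 3-cluster-tilting and its endomorphism algebra is quasi-hereditary.

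We deduce that such an algebra has finitely many indecomposable syzygies if and only if its stable syzygy category is a 2-cluster category of Dynkin type. We also obtain a lower bound for the length of reddening sequences, and 3-cluster-tilting modules over symmetric Jacobian algebras of closed surfaces of every genus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsubsection*{Overview}
Let $B$ be a 2-Calabi-Yau tilted algebra over an algebraically closed field $\kb$, for instance a finite-dimensional Jacobian algebra. A \emph{syzygy} over $B$ is a submodule of a projective module. The stable category $\scmp B$ of syzygies is equivalent to the singularity category of $B$, and it is 3-Calabi-Yau \cite{KR}. We call $B$ \emph{syzygy-finite} if it has finitely many indecomposable syzygies.

Schiffler and Serhiyenko computed $\scmp B$ for dimer tree algebras \cite{SS1,SS2}. They found the 2-cluster category
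\[\calc^2_\Delta=\cald^b(\md\kb\Delta)/\tau^{-1}[2]\]
with $\Delta$ of Dynkin type $\mathbb A$. After meeting the types $\mathbb D$ and $\mathbb E$ among other Jacobian algebras, they suggested in \cite{SS3} that these computations reflect a general relation between syzygies over Jacobian algebras and 2-cluster categories.

This leads to two questions. Does $\scmp B$ contain a 3-cluster-tilting object, as every 2-cluster category does? If $B$ is syzygy-finite, is $\scmp B$ a 2-cluster category of Dynkin type? Without a hypothesis on $B$ both answers are negative, see Example~\ref{ex nakayama}. In this paper we prove a structure theorem for all 2-Calabi-Yau tilted algebras. We use it to answer both questions positively for two large classes of algebras that are closed under mutation.

\subsubsection*{Main results}
Let $n$ be the number of simple $B$-modules. Choose a maximal chain $\chain$ of torsion classes in $\md B$. Such chains always exist. They may be infinite, and the finite ones are the maximal green sequences of $B$. The torsion submodules of $B$ with respect to the members of $\chain$ form a finite chain of ideals
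\[0=J_0\subsetneq J_1\subsetneq\dots\subsetneq J_m=B.\]
For each $j$ there is a brick $N_j$ such that $J_j/J_{j-1}$ lies in the category $\Filt N_j$ of iterated self-extensions of $N_j$. Put $U_1=J_1$, let $U_j$ be a universal extension of $J_j$ by copies of $U_1\oplus\dots\oplus U_{j-1}$, and let
\[U=U_1\oplus\dots\oplus U_m.\]
The \emph{Calabi-Yau reduction} of $\scmp B$ at $U$ is the category
\[\underline{\calr}_U=\{X\in\md B\mid \Ext^1_B(U,X)=0=\Ext^1_B(X,U)\}\,/\,[\add U].\]

\begin{thm}[Theorem \ref{main thm}]\label{thm1}
Let $B$ be any 2-Calabi-Yau tilted algebra and $\chain$ any maximal chain of torsion classes.
\begin{itemize}
\item[(a)] $U$ is a rigid syzygy with exactly $m$ non-isomorphic indecomposable summands, and $B\in\add U$.
\item[(b)] $\Filt N_j\simeq\md A_j$ for a finite-dimensional local self-injective algebra $A_j$.
\item[(c)] There is a triangle equivalence $\underline{\calr}_U\simeq\smd A_1\times\dots\times\smd A_m$.
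\item[(d)] $U$ is 3-cluster-tilting if and only if all the bricks $N_j$ are rigid. In this case $\End_B U$ is quasi-hereditary.
\end{itemize}
\end{thm}

We then show that the bricks are rigid under each of the following conditions.
\begin{itemize}
\item[(R)] $B=\End_\calc T$ for a cluster-tilting object $T$ in a 2-Calabi-Yau category $\calc$, and $T$ is obtained from $T[1]$ by a finite sequence of mutations along which no quiver has loops or 2-cycles.
\item[(G)] $B$ is the finite-dimensional Jacobian algebra of a reduced quiver with potential $(Q,W)$, and there is a function $\deg\colon Q_1\to\ZZ$ such that every cycle occurring in $W$ has degree one.
\end{itemize}
Condition (R) holds for every nondegenerate Jacobi-finite quiver with potential whose quiver has a reddening sequence, for example a maximal green sequence; see Remark~\ref{rem reddening}.

In (G) the degrees may be negative, and the condition is preserved by mutation \cite[Section 6]{AO}. It holds for the 3-preprojective algebras of $\tau_2$-finite algebras of global dimension at most two, by \cite[Theorem 6.10]{Ke}. Using a perfect matching, one sees that it also holds for dimer tree algebras and for the Jacobian algebras on the mutable vertices of Postnikov diagrams \cite{Pr}.

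\begin{thm}[Theorem \ref{thm rigid}]\label{thm2}
If $B$ satisfies \textup{(R)} or \textup{(G)}, then $U$ is 3-cluster-tilting for every choice of $\chain$.
\end{thm}

\begin{thm}[Theorem \ref{thm finite}]\label{thm3}
Suppose that $B$ satisfies \textup{(R)} or \textup{(G)}. Then $B$ is syzygy-finite if and only if there is a triangle equivalence $\scmp B\simeq\calc^2_\Delta$, where $\Delta$ is a possibly empty disjoint union of Dynkin quivers of types $\mathbb{A,D,E}$. In this case $\Delta$ has $m-n$ vertices.
\end{thm}

\subsubsection*{A small example}
Consider the dimer tree algebra from the introduction of \cite{SS1}. Its quiver and its indecomposable projective modules are
\[\vcenter{\xymatrix@R18pt@C22pt{1\ar[r]&2\ar[d]\\4\ar[u]&3\ar[l]\ar[r]&5\ar[ul]}}
\qquad\qquad
\sm{1\\2\\3},\quad\sm{2\\3\\4},\quad\sm{3\\4\ \ \\1\ 5\\2},\quad\sm{4\\1\\2},\quad\sm{5\\2}.\]
By Remark~\ref{rem brick chain}, there is a chain $\chain$ whose bricks are
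\[2,\quad5,\quad1,\quad4,\quad\sm{1\\2\\3},\quad\sm{2\\3},\quad3.\]
Thus $m=7$. As right modules, the first three ideals are
\[J_1=2\oplus2\oplus2,\qquad J_2=\sm{5\\2}\oplus2\oplus\sm{5\\2},\qquad J_3=\sm{1\ 5\\2}\oplus\sm{1\\2}\oplus\sm{5\\2}.\]
The two non-projective summands of $U$ are $2$ and $\sm{1\\2}$. They form a 3-cluster-tilting object in $\scmp B\simeq\calc^2_{\mathbb A_2}$, that is, a quadrangulation of the checkerboard octagon of \cite{SS1}.

\subsubsection*{Applications}
In characteristic zero, Theorem~\ref{thm2} and a result of Kalck and Yang present $\scmp B$ as the generalized cluster category of a dg algebra (Corollary~\ref{cor dg}). Our other two applications have statements in which the syzygies play a smaller role.

\begin{corollary}[Corollary \ref{cor length}]
Let $(Q,W)$ be nondegenerate and Jacobi-finite, and suppose that $Q$ has a reddening sequence. Then $m$ does not depend on $\chain$, and every reddening sequence of $Q$ has length at least $m$. If the Jacobian algebra is syzygy-finite of type $\Delta$, then $m=|Q_0|+|\Delta_0|$.
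\end{corollary}

In mutation type $\mathbb A$ this bound is the number of vertices plus the number of 3-cycles, which is the minimal length of a maximal green sequence by \cite{CDRSW}. A relation between this minimal length and the derived category of the Jacobian algebra was suspected in \cite{GMS}.

\begin{corollary}[Corollary \ref{cor surface}]
Consider a closed oriented surface with at least two punctures, and at least six if it is a sphere. For every ideal triangulation, the complex Jacobian algebra of the Labardini-Fragoso potential has a 3-cluster-tilting module.
\end{corollary}

These algebras are symmetric. For earlier examples of symmetric algebras with 3-cluster-tilting modules see \cite{BoM,Er,Kr}.

\subsubsection*{A few words about the proof}
Theorem~\ref{thm1} uses the Calabi-Yau property only through the implication $\Ext^1_B(Y,X)=0\Rightarrow\Ext^2_B(X,Y)=0$, which holds for all modules. The rigidity of $U$ is easy. The main point is that $U$ is a projective generator of the category of modules filtered by $N_1,\dots,N_m$ in this order. This forces every object of the reduction to have such a filtration, and the equivalence is the passage to the associated graded module.

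Under (R), we follow a fixed torsion class along the mutation sequence. We show that each $N_j$ is the entire layer of some $\tau$-rigid module, and that such layers are rigid. Under (G), we compare the degrees of the generators and the relations of $A_j$. Both arguments also show that the Tits form is odd on the bricks. This parity excludes the finite categories that have a 3-cluster-tilting object without being 2-cluster categories.

\subsubsection*{Related work}
The closest earlier result is due to Iyama and Oppermann \cite{IO}. For the 3-preprojective algebra of a $\tau_2$-finite algebra of global dimension at most two, they identify $\scmp B$ with the Amiot cluster category of an explicit algebra, and in particular they find a 3-cluster-tilting object. Theorem~\ref{thm2} extends this existence statement. Their method, like those of \cite{LZ,KMY,HI}, starts from a non-negative grading. Theorem~\ref{thm1} and condition (R) require no grading.

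Finite syzygy categories have been determined family by family: for cluster-tilted algebras of Dynkin type in \cite{CGL}, for simple polygon-tree algebras in \cite{Lu}, and for dimer tree algebras and their skew group algebras in \cite{SS1,SS2,SS3}. The effect of deleting a vertex is studied in \cite{SS4}. That a finite triangulated category has Dynkin tree class is known from \cite{XZ,Am1}; Theorem~\ref{thm3} determines which orbit category occurs.

Our construction is modeled on the cluster-tilting modules over preprojective algebras built from chains of ideals in \cite{BIRS,GLS}, whose endomorphism algebras are quasi-hereditary \cite{GLS,IR}. The use of universal extensions goes back to Bongartz and to Dlab and Ringel \cite{DR}. For filtrations along chains of torsion classes see \cite{Tr,Ri}. The vectors $\psi_j$ in Section~\ref{sect R} are tropical versions of the $Y$-variables of \cite{FZ}. They are suggested by the relation between torsion submodules and vertices of Newton polytopes \cite{BKT,Fe}.

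\subsubsection*{Future directions}
We do not know whether the bricks $N_j$ are rigid for every rigid potential in the sense of \cite{DWZ}. Theorem~\ref{thm3} classifies the finite syzygy categories under (R) or (G), but it does not list the quivers that produce them. It would also be interesting to know when the bound of Corollary~\ref{cor length} is attained.

\section{Preliminaries}\label{sect 2}
Algebras are finite-dimensional and modules are finitely generated right modules. We write $D=\Hom_\kb(-,\kb)$, and we omit the subscript $B$ from $\Hom$ and $\Ext$. A module $X$ is \emph{rigid} if $\Ext^1(X,X)=0$, and it is a \emph{brick} if $\End X=\kb$. We put $[x]_+=\max(x,0)$, and apply this to vectors coordinatewise.

Throughout, $\calc$ is a Hom-finite 2-Calabi-Yau triangulated category with split idempotents, $T=T_1\oplus\dots\oplus T_n$ is a basic cluster-tilting object, and $B=\End_\calc T$. Every finite-dimensional Jacobian algebra has this form \cite{Am2,KY}.

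\subsection{Syzygies over 2-Calabi-Yau tilted algebras}
By \cite{KR}, the algebra $B$ is Iwanaga-Gorenstein of dimension at most one. Hence the category $\cmp B$ of syzygies consists of the modules $X$ with $\Ext^1(X,B)=0$, and it is a Frobenius category. Also by \cite{KR}, its stable category is 3-Calabi-Yau, so that
\begin{equation}\label{eq CY}
\Ext^2(X,Y)\cong D\Ext^1(Y,X)\qquad\text{for }X,Y\in\cmp B.
\end{equation}
A syzygy $U$ is \emph{3-cluster-tilting} if $\add U=\{X\in\cmp B\mid\Ext^1(U,X)=0=\Ext^2(U,X)\}$. The same definition is used in triangulated categories. Note that, with the conventions of \cite{SS1}, the 2-cluster categories are 3-Calabi-Yau and contain 3-cluster-tilting objects.

\begin{lemma}\label{lem CY}
Let $X,Y\in\md B$. If $\Ext^1(Y,X)=0$ then $\Ext^2(X,Y)=0$.
\end{lemma}
\begin{proof}
The modules $\Omega X$ and $\Omega Y$ are syzygies. Dimension shifting and \eqref{eq CY} give
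\[\Ext^2(X,Y)\cong\Ext^1(\Omega X,Y)\cong\Ext^2(\Omega X,\Omega Y)\cong D\Ext^1(\Omega Y,\Omega X)\cong D\Ext^2(Y,\Omega X).\]
The connecting map $\Ext^1(Y,X)\to\Ext^2(Y,\Omega X)$ is surjective, because projective modules have injective dimension at most one.
\end{proof}

Let $M$ be a rigid module. A \emph{universal extension} of $Z$ by $M$ is a module $X$ together with an exact sequence $0\to M^s\to X\to Z\to0$ whose connecting map $\Hom(M^s,M)\to\Ext^1(Z,M)$ is surjective. One obtains such a sequence from a basis of $\Ext^1(Z,M)$. It satisfies $\Ext^1(X,M)=0$.

\subsection{Calabi-Yau reduction}
Let $U$ be a rigid module with $B\in\add U$, and put
\[\calr_U=\{X\in\md B\mid\Ext^1(U,X)=0=\Ext^1(X,U)\}.\]
This is an extension-closed subcategory of $\cmp B$. By \eqref{eq CY}, the module $U$ is 3-cluster-tilting if and only if $\calr_U=\add U$. The following is the reduction of Iyama and Yoshino \cite{IY} in our setting.

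\begin{lemma}\label{lem frobenius}
$\calr_U$ is a Frobenius category whose category of projective-injective objects is $\add U$.
\end{lemma}
\begin{proof}
The objects of $\add U$ are projective and injective in $\calr_U$. Let $X\in\calr_U$. A right $\add U$-approximation of $X$ is surjective. Its kernel $K$ satisfies $\Ext^1(U,K)=0$, and $\Ext^1(K,U)$ embeds into $\Ext^2(X,U)$, which is zero by Lemma~\ref{lem CY}. A left $\add U$-approximation of $X$ is injective, because $X$ is a syzygy. Its cokernel $C$ satisfies $\Ext^1(C,U)=0$, and $\Ext^1(U,C)$ embeds into $\Ext^2(U,X)=0$. Thus $K,C\in\calr_U$.
\end{proof}

We denote the stable category of $\calr_U$ by $\underline{\calr}_U$.

\subsection{Chains of torsion classes}
For a torsion class $\calt$ in $\md B$ we denote the torsion submodule of $M$ by $tM$, and we decorate $t$ in the same way as $\calt$. A \emph{cover} is a pair of torsion classes $\calt^-\subsetneq\calt^+$ with no torsion class strictly in between. For every cover there is a unique brick $N$, its \emph{label}, such that
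\[\calt^+\cap(\calt^-)^\perp=\Filt N,\]
see \cite[Theorem 3.3]{DIRRT}. The category $\Filt N$ is closed under kernels, cokernels and extensions, and $N$ is its only simple object. It contains $t^+M/t^-M$ for every module $M$.

\begin{lemma}\label{lem chain}
Let $\chain$ be a maximal chain of torsion classes and $M$ a module. The submodules $tM$, for $\calt\in\chain$, form a finite chain from $0$ to $M$. For consecutive members $M'\subsetneq M''$ of this chain, there is a unique cover $\calt^-\subsetneq\calt^+$ in $\chain$ with $t^-M=M'$ and $t^+M=M''$.
\end{lemma}
\begin{proof}
The first statement is clear. Let $\calt^-$ be the union of all $\calt\in\chain$ with $tM\subset M'$, and let $\calt^+$ be the intersection of the other members of $\chain$. Both are torsion classes comparable with every member of $\chain$, so they belong to $\chain$. The module $t^-M$ lies in one of the classes of the union, so $t^-M=M'$. The module $M''$ lies in every class of the intersection, so $t^+M=M''$. No member of $\chain$ lies strictly between $\calt^-$ and $\calt^+$. Hence they form a cover, by maximality, and this is the only cover with the stated property.
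\end{proof}

\subsection{Mutation}\label{sect mutation}
Let $F=\Hom_\calc(T,-)\colon\calc\to\md B$. We use the following two results.
\begin{itemize}
\item[(M1)] \cite[Proposition 1.2, Theorem 4.1]{AIR} If $X\in\calc$ is rigid then $M=FX$ is $\tau$-rigid. This means that $\Ext^1(M,Y)=0$ for every quotient $Y$ of a module in $\add M$.
\item[(M2)] \cite[Theorem 3.4]{Pa} For $X,Y\in\md B$, the integer
\[\langle X,Y\rangle_a=\dim\Hom(X,Y)-\dim\Ext^1(X,Y)-\dim\Hom(Y,X)+\dim\Ext^1(Y,X)\]
depends only on $\dv X$ and $\dv Y$, and defines a bilinear form on $\ZZ^n$.
\end{itemize}

Let $V=V_1\oplus\dots\oplus V_n$ be a basic cluster-tilting object and let $V'=V/V_k\oplus V_k^*$ be its mutation at $k$. Assume that the quivers of $V$ and $V'$ have no loops or 2-cycles. Let $b_{lj}$ be the number of irreducible maps $V_j\to V_l$ in $\add V$ minus the number of irreducible maps $V_l\to V_j$. Put $a_j=[b_{jk}]_+$ and $\bar a_j=[b_{kj}]_+$. Then $\dim\Ext^1_\calc(V_k,V_k^*)=1$, and the two non-split triangles are
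\begin{equation}\label{eq exchange}
V_k\xrightarrow{u}E\xrightarrow{p}V_k^*\to V_k[1],\qquad
V_k^*\xrightarrow{\bar u}\bar E\xrightarrow{\bar p}V_k\to V_k^*[1],
\end{equation}
with $E=\bigoplus_jV_j^{a_j}$ and $\bar E=\bigoplus_jV_j^{\bar a_j}$. The four named maps are minimal $\add(V/V_k)$-approximations \cite{IY}. We also use the following results, where a prime refers to $V'$.
\begin{itemize}
\item[(M3)] \cite[Theorem II.1.6]{BIRS} We have $b'_{kj}=-b_{kj}$, and $b'_{lj}=b_{lj}+a_l\bar a_j-\bar a_la_j$ for $l,j\ne k$.
\item[(M4)] \cite[Proposition 2.1, Theorem 3.1]{DK} Let $X\in\calc$ be rigid, and let $V^1\to V^0\to X\to V^1[1]$ be the triangle given by a minimal right $\add V$-approximation. Then $V^0,V^1\in\add V$ have no common indecomposable summand. The differences of multiplicities $g_j(X)=[V^0:V_j]-[V^1:V_j]$ satisfy
\[g_k'=-g_k,\qquad g'_j=g_j+\bar a_j[g_k]_+-a_j[-g_k]_+\quad(j\neq k).\]
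\item[(M5)] \cite[Proposition 4.3]{Pa} Let $P\subset FV_k$ and $R\subset FV_k^*$ be submodules. Then there is a submodule $S\subset FE$ with $(Fu)^{-1}S=P$ and $(Fp)S=R$, or there is a submodule $\bar S\subset F\bar E$ with $(F\bar u)^{-1}\bar S=R$ and $(F\bar p)\bar S=P$.
\end{itemize}

\begin{remark}\label{rem reddening}
Let $(Q,W)$ be nondegenerate and Jacobi-finite, and let $\calc$ be its cluster category. Mutation of $T$ is compatible with mutation of $(Q,W)$ \cite{KY}, so no iterated mutation of $T$ has loops or 2-cycles. A reddening sequence of length $\ell$ transforms $T$ into $T[1]$ or $T[-1]$, depending on conventions, see \cite{DeK}. After reversing or shifting it, we obtain a sequence of $\ell$ mutations as in (R).
\end{remark}

\section{Construction and properties of the syzygy $U$}\label{sect 3}
Fix a maximal chain $\chain$ of torsion classes. Applying Lemma~\ref{lem chain} to $B$ gives the chain $0=J_0\subsetneq\dots\subsetneq J_m=B$ and covers $\calt_j^-\subsetneq\calt_j^+$ with $t_j^-B=J_{j-1}$ and $t_j^+B=J_j$. Note that $\calt_j^+\subset\calt^-_{j+1}$. Let $N_j$ be the label of the $j$-th cover, and put
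\[\calw_j=\Filt N_j,\qquad L_j=J_j/J_{j-1}\in\calw_j.\]
We call $N_1,\dots,N_m$ the \emph{bricks of $B$ along $\chain$}.

\subsection{The layers}

\begin{lemma}\label{lem layer}
Let $M$ be a $\tau$-rigid module, $\calt^-\subset\calt^+$ two torsion classes, and $L=t^+M/t^-M$. Then $\Ext^1(L,M/t^+M)=0$ and $L$ is rigid.
\end{lemma}
\begin{proof}
Put $M^\pm=M/t^\pm M$, so that there is an exact sequence $0\to L\to M^-\to M^+\to0$. If $Y$ is a torsion-free quotient of $M$ for some torsion class, then the exact sequence
\[\Hom(tM,Y)\to\Ext^1(M/tM,Y)\to\Ext^1(M,Y)\]
has zero end terms. Hence
\[\Ext^1(M^+,M^+)=\Ext^1(M^-,M^+)=\Ext^1(M^-,M^-)=0.\]
By Lemma~\ref{lem CY}, the end terms of $\Ext^1(M^-,M^+)\to\Ext^1(L,M^+)\to\Ext^2(M^+,M^+)$ vanish. This proves the first statement.

Lemma~\ref{lem CY} now gives $\Ext^2(M^+,L)=0$. So both maps in
\[\Hom(M^-,M^+)\to\Ext^1(M^-,L)\to\Ext^1(L,L)\]
are surjective, where the first is the connecting map and the second is restriction. By naturality their composition factors through $\Hom(L,M^+)=0$. Thus $L$ is rigid.
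\end{proof}

\begin{prop}\label{prop layers}
For every $j$ the following hold.
\begin{itemize}
\item[(a)] $\Ext^1(N_j,B/J_j)=0$.
\item[(b)] $L_j$ is a projective generator of $\calw_j$. Thus it is a direct sum of copies of an indecomposable module $Y_j$, and $\Hom(Y_j,-)\colon\calw_j\to\md A_j$ is an equivalence, where $A_j=\End Y_j$.
\item[(c)] $A_j$ is local and self-injective, and $A_j=\kb$ if and only if $N_j$ is rigid.
\end{itemize}
\end{prop}
\begin{proof}
(a) Choose an exact sequence $0\to L'\to L_j\to N_j\to0$ in $\calw_j$. Since $\Hom(L',B/J_j)=0$, the space $\Ext^1(N_j,B/J_j)$ embeds into $\Ext^1(L_j,B/J_j)$, which is zero by Lemma~\ref{lem layer}.

(b) We have $\Ext^1(B/J_{j-1},N_j)=0$ because $\Hom(J_{j-1},N_j)=0$. We have $\Ext^2(B/J_j,N_j)=0$ by (a) and Lemma~\ref{lem CY}. Therefore $\Ext^1(L_j,N_j)=0$. So $L_j$ is a nonzero projective object of the length category $\calw_j$, which has only one simple object.

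(c) Take an exact sequence $0\to R\to Y_j\to N_j\to0$ in $\calw_j$. We have $\Ext^1(Y_j,Y_j)=0$, and $\Ext^2(N_j,Y_j)=0$ by (b) and Lemma~\ref{lem CY}. Hence $\Ext^1_{A_j}(\rad A_j,A_j)\cong\Ext^1(R,Y_j)=0$. So $A_j$ has injective dimension at most one. Over a local algebra, a module of finite injective dimension is injective. The last statement holds because $\Ext^1(N_j,N_j)\cong\Ext^1_{A_j}(\kb,\kb)$.
\end{proof}

\subsection{Filtered modules}
Put $t_0=0$ and $t_j=t_j^+$, and write
\[f_jX=X/t_jX,\qquad\gr_jX=t_jX/t_{j-1}X.\]
Let $\calx$ be the full subcategory of modules $X$ that have a filtration $0=X_0\subset\dots\subset X_m=X$ with $X_j/X_{j-1}\in\calw_j$. With respect to $\calt_j^+$, the objects of $\calw_i$ are torsion for $i\le j$ and torsion-free for $i>j$. So necessarily $X_j=t_jX$. In particular, $\calx$ is closed under direct sums and summands, and
\begin{equation}\label{eq hom}
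\Hom(W,f_jX)=0=\Hom(t_{j-1}X,W)\qquad\text{for }X\in\calx,\ W\in\calw_j.
\end{equation}

A short exact sequence with terms in $\calx$ is \emph{strict} if it remains exact under every $t_j$. Equivalently, it remains exact under every $f_j$, or under every $\gr_j$. The short exact sequences in $\calw_j$ are strict. For $X\in\calx$, so are $0\to t_jX\to X\to f_jX\to0$ and $0\to\gr_jX\to f_{j-1}X\to f_jX\to0$.

\begin{definition}
A module $X\in\calx$ is \emph{tight} if $\Ext^1(N_j,f_jX)=0$ for all $j$.
\end{definition}

\begin{lemma}\label{lem tight}
Let $0\to X\to Y\to Z\to0$ be an exact sequence in $\md B$ with $X,Z\in\calx$.
\begin{itemize}
\item[(a)] If $X$ is tight, then $Y\in\calx$ and the sequence is strict.
\item[(b)] Suppose that the sequence is strict. If $Y$ is tight then $X$ is tight. If $X$ and $Z$ are tight then $Y$ is tight.
\item[(c)] Each $J_i$ is tight.
\end{itemize}
\end{lemma}
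\begin{proof}
(a) We construct submodules $0=Y_0\subset Y_1\subset\dots\subset Y_m=Y$ such that $Y_j\cap X=t_jX$ and the image of $Y_j$ in $Z$ is $t_jZ$. Given $Y_{j-1}$, we have an exact sequence $0\to f_{j-1}X\to Y/Y_{j-1}\to f_{j-1}Z\to0$. Let $Y'\subset Y/Y_{j-1}$ be the preimage of $\gr_jZ$. The sequence
\[0\to f_jX\to Y'/\gr_jX\to\gr_jZ\to0\]
splits, because $X$ is tight. Define $Y_j/Y_{j-1}\subset Y'$ as the preimage of a complement of $f_jX$. It is an extension of $\gr_jZ$ by $\gr_jX$, so it lies in $\calw_j$, and $Y_j$ has the required properties.

(b) By \eqref{eq hom} there is an exact sequence $0\to\Ext^1(N_j,f_jX)\to\Ext^1(N_j,f_jY)\to\Ext^1(N_j,f_jZ)$.

(c) The module $B$ is tight by Proposition~\ref{prop layers}(a). Apply (b) to $0\to J_i\to B\to B/J_i\to0$.
\end{proof}

\subsection{The syzygy $U$}

\begin{definition}\label{def U}
Define $U_1,\dots,U_m$ recursively. Put $U_{<i}=U_1\oplus\dots\oplus U_{i-1}$, and let
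\begin{equation}\label{eq U}
0\to U_{<i}^{\,s_i}\to U_i\to J_i\to0
\end{equation}
be a universal extension of $J_i$ by $U_{<i}$. Let $U=U_1\oplus\dots\oplus U_m$.
\end{definition}

The proof of the next lemma shows that $U_{<i}$ is rigid at each step, as the definition requires.

\begin{lemma}\label{lem U}
The module $U$ is a rigid syzygy, and $B\in\add U$. It is tight, and $\gr_jU\in\add Y_j$ for all $j$. Moreover $f_{i-1}U_i\cong L_i$.
\end{lemma}
\begin{proof}
For $l\le i$, the exact sequence $\Hom(J_l,B/J_i)\to\Ext^1(J_l,J_i)\to\Ext^1(J_l,B)$ has zero end terms, because $J_l$ is a syzygy and lies in $\calt_i^+$. By induction on $l$ it follows that $\Ext^1(U_l,J_i)=0$ for $l\le i$.

Suppose that $U_{<i}$ is rigid. By universality, $\Ext^1(U_l,U_{<i})=0$ for all $l\le i$. Then \eqref{eq U} gives $\Ext^1(U_l,U_i)=0$ for $l\le i$, so $U_{<i+1}$ is rigid. Thus $U$ is rigid. For $i=m$ the sequence \eqref{eq U} splits. So $B\in\add U$, and therefore $U$ is a syzygy.

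By Lemma~\ref{lem tight} and induction, every $U_i$ is tight and the sequences \eqref{eq U} are strict. The remaining statements follow by applying $\gr_j$ and $f_{i-1}$ to these sequences, since the $L_j$ are projective in $\calw_j$.
\end{proof}

The following result is the main step of the construction.

\begin{prop}\label{prop projective}
We have $\Ext^1(f_{j-1}U,N_j)=0$ for all $j$. Every strict sequence ending in $U$ splits, and $\Hom(U,-)$ is exact on strict sequences.
\end{prop}
\begin{proof}
The module $\gr_lU$ is injective in $\calw_l$ by Proposition~\ref{prop layers}(c), and $U$ is tight. Hence $\Ext^1(N_l,f_{l-1}U)=0$. Lemma~\ref{lem CY} gives
\begin{equation}\label{eq ext2}
\Ext^2(f_{l-1}U,W)=0\qquad\text{for all $l$ and all }W\in\calw_l.
\end{equation}

Let $\xi\in\Ext^1(f_{j-1}U,N_j)$, and choose an epimorphism $f_{j-1}U_j\cong L_j\to N_j$. By \eqref{eq ext2}, the class $\xi$ lifts to a class $\xi_{j-1}\in\Ext^1(f_{j-1}U,f_{j-1}U_j)$. Suppose that $\xi_l\in\Ext^1(f_lU,f_lU_j)$ has been constructed, with $l\ge1$. Pull it back to $\Ext^1(f_{l-1}U,f_lU_j)$. The kernel of $f_{l-1}U_j\to f_lU_j$ lies in $\calw_l$, so by \eqref{eq ext2} this class lifts to some $\xi_{l-1}\in\Ext^1(f_{l-1}U,f_{l-1}U_j)$.

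We arrive at $\xi_0\in\Ext^1(U,U_j)=0$. By construction, the image of $\xi_0$ in $\Ext^1(U,N_j)$ is the pullback of $\xi$ along $U\to f_{j-1}U$. This pullback map is injective, because $\Hom(t_{j-1}U,N_j)=0$. Hence $\xi=0$.

Now let $0\to X\to Y\to U\to0$ be strict, and let $\eta_j\in\Ext^1(f_jU,f_jX)$ be the class of its image under $f_j$. Then $\eta_m=0$. Suppose that $\eta_j=0$. The image of $\eta_{j-1}$ in $\Ext^1(f_{j-1}U,f_jX)$ is the pullback of $\eta_j$, so it vanishes. Thus $\eta_{j-1}$ comes from $\Ext^1(f_{j-1}U,\gr_jX)$, which is zero by the first part. So $\eta_0=0$, and the sequence splits.

Finally, the pullback of a strict sequence $0\to X\to Y\to Z\to0$ along a map $U\to Z$ is strict, the middle term being filtered by the modules $t_jY\times_{t_jZ}t_jU$. So it splits, and the map lifts to $Y$.
\end{proof}

\begin{corollary}\label{cor summands}
The indecomposable summands of $U$ can be listed, up to isomorphism and without repetition, as $P_1,\dots,P_m$, where $f_{j-1}P_j\cong Y_j$.
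\end{corollary}
\begin{proof}
Define the height of an indecomposable summand $P$ of $U$ as the largest $j$ with $\gr_jP\ne0$. Every $j$ is the height of a summand of $U_j$. Let $P$ and $P'$ have height $j$. By Proposition~\ref{prop projective} and \eqref{eq hom}, the map
\[\Hom(P,P')\to\Hom(P,\gr_jP')=\Hom(\gr_jP,\gr_jP')\]
is surjective. Taking $P'=P$ shows that $\End(\gr_jP)$ is local, so $\gr_jP\cong Y_j$. Likewise $\gr_jP'\cong Y_j$. Lift mutually inverse isomorphisms between $\gr_jP$ and $\gr_jP'$ to maps between $P$ and $P'$. Their compositions are not nilpotent, so they are invertible. Thus $P\cong P'$.
\end{proof}

\section{Main result}\label{sect main}

\begin{thm}\label{main thm}
Let $B$ be a 2-Calabi-Yau tilted algebra, let $N_1,\dots,N_m$ be its bricks along a maximal chain of torsion classes, and let $U$ be as in Definition~\ref{def U}.
\begin{itemize}
\item[(a)] $U$ is a rigid syzygy with exactly $m$ non-isomorphic indecomposable summands, and $B\in\add U$.
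\item[(b)] $\Filt N_j\simeq\md A_j$, where $A_j$ is local and self-injective.
\item[(c)] We have $\calr_U\subset\calx$, and $X\mapsto(\gr_1X,\dots,\gr_mX)$ induces a triangle equivalence
\[\gr\colon\underline{\calr}_U\longrightarrow\smd A_1\times\dots\times\smd A_m.\]
\item[(d)] $U$ is 3-cluster-tilting if and only if all $N_j$ are rigid. In this case $\End U$ is quasi-hereditary, with standard modules $\Hom(U,N_j)$.
\end{itemize}
\end{thm}

\begin{proof}
Part (a) is Lemma~\ref{lem U} together with Corollary~\ref{cor summands}, and part (b) is Proposition~\ref{prop layers}. We prove (c) in three steps, identifying $\calw_j$ with $\md A_j$.

\smallskip
\emph{Step 1. The functor is well defined.}
Let $X\in\calr_U$. By Lemma~\ref{lem frobenius} it has a complete resolution $P^\bullet$. This is an acyclic complex with terms in $\add U$ whose cycles $Z^i$ lie in $\calr_U$ and include $X$. In particular, $\Hom(U,P^\bullet)$ is acyclic.

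We claim that every complex $\gr_jP^\bullet$ is acyclic. Suppose that $\Hom(U,f_{j-1}P^\bullet)$ is acyclic, as is the case for $j=1$. By \eqref{eq hom} and Lemma~\ref{lem U}, it has the direct summand
\[\Hom(U_j,f_{j-1}P^\bullet)=\Hom(L_j,f_{j-1}P^\bullet)=\Hom(L_j,\gr_jP^\bullet).\]
Since $L_j$ is a projective generator of $\calw_j$, the complex $\gr_jP^\bullet$ is acyclic. By Proposition~\ref{prop projective}, the functor $\Hom(U,-)$ is exact on $\calw_j$, so $\Hom(U,\gr_jP^\bullet)$ is acyclic. The sequence $0\to\gr_jP^\bullet\to f_{j-1}P^\bullet\to f_jP^\bullet\to0$ is strict in each degree. Hence $\Hom(U,f_jP^\bullet)$ is acyclic, and the claim follows by induction.

Consequently the subcomplexes $t_jP^\bullet$ are acyclic. Their cycles form a filtration of $Z^i$ whose factors are the cycles of the complexes $\gr_jP^\bullet$. Thus $Z^i\in\calx$, and the sequences
\begin{equation}\label{eq cycles}
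0\to Z^i\to P^i\to Z^{i+1}\to0
\end{equation}
are strict. By Lemma~\ref{lem tight}(b), every object of $\calr_U$ is tight. By Lemma~\ref{lem tight}(a), every short exact sequence in $\calr_U$ is strict. So each $\gr_j\colon\calr_U\to\calw_j$ is an exact functor between Frobenius categories. It preserves projective objects, and therefore induces a triangle functor between the stable categories.

\smallskip
\emph{Step 2. The functor is fully faithful.}
Keep $X$ and $P^\bullet$. For $Y\in\calx$ consider the map of complexes
\[\gamma_Y\colon\Hom(P^\bullet,Y)\longrightarrow\bigoplus_j\Hom(\gr_jP^\bullet,\gr_jY).\]
The complex $\gr_jP^\bullet$ is a complete resolution of $\gr_jX$ in $\calw_j$. So for $Y\in\calr_U$ the two sides compute the stable morphism spaces in question, and it suffices to show that $\gamma_Y$ is a quasi-isomorphism. Both sides are exact on strict sequences in the variable $Y$, and every object of $\calx$ is built from the $N_j$ by strict sequences. We may therefore assume that $Y=N_j$.

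In this case $\gamma_Y$ is the restriction map $\Hom(f_{j-1}P^\bullet,N_j)\to\Hom(\gr_jP^\bullet,N_j)$. The complexes $f_{j-1}P^\bullet$ and $\gr_jP^\bullet$ are acyclic. The functor $\Ext^1(-,N_j)$ vanishes on their terms, by Propositions~\ref{prop projective} and \ref{prop layers}(b). So the maps induced in cohomology are the restriction maps
\[\rho_i\colon\Ext^1(f_{j-1}Z^i,N_j)\to\Ext^1(\gr_jZ^i,N_j).\]
Since $Z^i$ is tight, Lemma~\ref{lem CY} gives $\Ext^2(f_jZ^i,N_j)=0$ for all $i$. Hence $\rho_i$ is surjective. The strict sequence \eqref{eq cycles} gives a commutative square whose vertical maps are connecting maps:
\[\xymatrix{
\Ext^1(f_{j-1}Z^i,N_j)\ar[r]^{\rho_i}\ar[d]&\Ext^1(\gr_jZ^i,N_j)\ar[d]\\
\Ext^2(f_{j-1}Z^{i+1},N_j)\ar[r]&\Ext^2(\gr_jZ^{i+1},N_j).}\]
The left map is injective because $\Ext^1(f_{j-1}P^i,N_j)=0$. The bottom map is injective because $\Ext^2(f_jZ^{i+1},N_j)=0$. Thus $\rho_i$ is injective.

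\smallskip
\emph{Step 3. The functor is dense.}
Let $W\in\calw_j$. Since $A_j$ is self-injective, $W$ embeds into some $L_j^s$. Let $Z\subset J_j^s$ be the preimage of $W$. Then $Z\in\calx$, we have $\gr_jZ=W$, and $\gr_iZ\in\add Y_i$ for $i\ne j$. The sequence $0\to Z\to J_j^s\to L_j^s/W\to0$ is strict, so $Z$ is tight. By Lemma~\ref{lem tight}(a) and Proposition~\ref{prop projective}, we obtain $\Ext^1(U,Z)=0$.

Let $0\to U^{s'}\to X\to Z\to0$ be a universal extension. Then $\Ext^1(X,U)=0=\Ext^1(U,X)$, so $X\in\calr_U$. The sequence is strict because $U$ is tight, and $\gr_iU$ is injective in $\calw_i$. Hence $\gr_iX\cong\gr_iZ\oplus\gr_iU^{s'}$. So the image of $X$ is $W$ in the $j$-th factor and zero in the others. This proves (c).

\smallskip
(d) The module $U$ is 3-cluster-tilting if and only if $\underline{\calr}_U=0$. By (c) and Proposition~\ref{prop layers}(c), this holds if and only if all $N_j$ are rigid. Assume this, so that $Y_j=N_j$, and put $\Theta_j=\Hom(U,N_j)$. By Proposition~\ref{prop projective} and Corollary~\ref{cor summands}, the indecomposable projective module $\Hom(U,P_j)$ maps onto $\Theta_j$, and the kernel is filtered by modules $\Theta_i$ with $i<j$. The multiplicity of the $i$-th simple module in $\Theta_j$ is $\dim\Hom(P_i,N_j)$. This is $0$ for $i<j$ and $1$ for $i=j$. So $\End U$ is quasi-hereditary for the reverse order on $\{1,\dots,m\}$.
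\end{proof}

\begin{remark}
The proof uses only that $B$ is Iwanaga-Gorenstein of dimension at most one and satisfies \eqref{eq CY}.
\end{remark}

\section{Rigidity of the bricks}\label{sect 5}
Let $Q$ be the quiver of $B$, and let
\[q(x)=\sum_{i\in Q_0}x_i^2-\sum_{(i\to j)\in Q_1}x_ix_j,\qquad (x,y)=q(x+y)-q(x)-q(y)\]
be its Tits form and the associated symmetric form on $\ZZ^n$. We call a module $N$ \emph{odd} if $q(\dv N)$ is odd.

\begin{thm}\label{thm rigid}
Suppose that $B$ satisfies \textup{(R)} or \textup{(G)}. Then the bricks of $B$ along any maximal chain of torsion classes are rigid and odd. In particular, $U$ is 3-cluster-tilting.
\end{thm}

We prove this in Proposition~\ref{prop R} under (R) and in Proposition~\ref{prop G} under (G).

\subsection{Reddening sequences}\label{sect R}
Let $T[1]=V^{(0)},V^{(1)},\dots,V^{(\ell)}=T$ be a sequence of mutations as in (R). We denote a typical step by $V\to V'$ and use the notation of Section~\ref{sect mutation}. For $V$ in the sequence, define $c_j\in\ZZ^n$ as the vector whose $i$-th coordinate is $g_j(T_i[2])$. By (M4),
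\begin{equation}\label{eq c}
c'_k=-c_k,\qquad c'_j=c_j+\bar a_j[c_k]_+-a_j[-c_k]_+\quad(j\ne k).
\end{equation}
For $V=T[1]$ we have $c_j=-e_j$, where $e_1,\dots,e_n$ is the standard basis.

\begin{lemma}\label{lem kernel}
We have $\dv\ker Fu=[c_k]_+$ and $\dv\ker F\bar u=[-c_k]_+$.
\end{lemma}
\begin{proof}
By \eqref{eq exchange}, the kernel of $\Hom_\calc(T_i,\bar u)$ is isomorphic to the cokernel of $\Hom_\calc(T_i[1],\bar p)$. This is the space of maps $T_i[1]\to V_k$ modulo those that factor through $\add(V/V_k)$. Since there is no loop at $k$, its dimension is the multiplicity of $V_k$ in the minimal left $\add V$-approximation of $T_i[1]$. That approximation is the map $T_i[1]\to V^1$ obtained by rotating the triangle of (M4) for $X=T_i[2]$. As $V^0$ and $V^1$ have no common summand, the multiplicity is $[-g_k(T_i[2])]_+$. This proves the second formula. The first is the second formula for the mutation $V'\to V$, since $c_k'=-c_k$.
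\end{proof}

Now fix a torsion class $\calt$. Put $x_j=\dv tFV_j$ and $x_k^*=\dv tFV_k^*$, and define
\[\psi_j=c_j+\sum_lb_{lj}x_l,\qquad\alpha=[c_k]_++\sum_la_lx_l,\qquad\bar\alpha=[-c_k]_++\sum_l\bar a_lx_l.\]
Note that $\psi_k=\alpha-\bar\alpha$.

\begin{lemma}\label{lem psi}
\begin{itemize}
\item[(a)] At each step we have $\psi'_k=-\psi_k$, and exactly one of the following holds.

\noindent Type $0$: $x_k+x_k^*=\alpha$, the map $tFE\to tFV_k^*$ is surjective, and $\psi'_j=\psi_j+a_j\psi_k$ for $j\ne k$.

\noindent Type $1$: $x_k+x_k^*=\bar\alpha$, and $\psi'_j=\psi_j+\bar a_j\psi_k$ for $j\ne k$.
\item[(b)] For every $V$ in the sequence, $\psi_1,\dots,\psi_n$ is a basis of $\ZZ^n$, and all $q(\psi_j)$ are odd.
\end{itemize}
\end{lemma}
\begin{proof}
Apply (M5) to $P=tFV_k$ and $R=tFV_k^*$. In the first alternative there are exact sequences
\[0\to\ker Fu\to P\to S\to R\to0\qquad\text{and}\qquad0\to FV_k/P\to FE/S\to FV_k^*/R.\]
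So $S$ is torsion and $FE/S$ is torsion-free, that is, $S=tFE$. Thus $tFE\to tFV_k^*$ is surjective, and Lemma~\ref{lem kernel} gives $x_k+x_k^*=\alpha$. In the same way, the second alternative gives $x_k+x_k^*=\bar\alpha$. From (M3) and \eqref{eq c} we obtain $\psi_k'=-\psi_k$ and, for $j\ne k$,
\[\psi_j'-\psi_j=\bar a_j\alpha-a_j\bar\alpha-(\bar a_j-a_j)(x_k+x_k^*).\]
This equals $a_j\psi_k$ in the first alternative and $\bar a_j\psi_k$ in the second.

For $V=T[1]$ we have $FV=0$, so $\psi_j=-e_j$. By induction the $\psi_j$ always form a basis. In particular $\alpha\ne\bar\alpha$, so the two types exclude each other.

Finally we show by induction that $q(\psi_j)\equiv1$ and $(\psi_l,\psi_j)\equiv b_{lj}$ modulo 2. This holds for $T[1]$, because $Q$ has no loops. Consider a step of type 0, and recall that $(x,x)$ is always even. For $l,j\ne k$ we find
\begin{align*}
q(\psi'_j)&\equiv1+a_j^2+a_j(\bar a_j-a_j)=1+a_j\bar a_j=1,\\
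(\psi'_l,\psi'_j)&\equiv b_{lj}+a_l(\bar a_j-a_j)+a_j(a_l-\bar a_l)=b'_{lj}.
\end{align*}
Moreover $q(\psi_k')=q(\psi_k)$ and $(\psi'_k,\psi'_j)\equiv b_{kj}$. For type 1, interchange $a$ and $\bar a$.
\end{proof}

We write $\epsilon(\calt)\in\{0,1\}$ for the type of the step $V\to V'$ with respect to $\calt$.

Next fix a cover $\calt^-\subsetneq\calt^+$ with label $N$, and put $\nu=\dv N$. For $X\in\calc$, let $d(X)$ be the length of $t^+FX/t^-FX$ in $\Filt N$. Put $d_j=d(V_j)$ and $d_k^*=d(V_k^*)$. Let $\eta(V)=0$ if $d(V)=0$, and $\eta(V)=1$ otherwise. In the next lemma, the vectors $\psi_j$ are taken with respect to $\calt^-$.

\begin{lemma}\label{lem wall}
\begin{itemize}
\item[(a)] If $\eta(V)=1$ then $\nu=\sum_jd_j\psi_j$.
\item[(b)] At each step, $\eta(V')-\eta(V)=\epsilon(\calt^+)-\epsilon(\calt^-)$.
\item[(c)] If $\eta(V)=0$ and $\eta(V')=1$, then $d_k^*=1$ and $\nu=\psi_k'$.
\end{itemize}
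\end{lemma}
\begin{proof}
Statement (a) holds for $T[1]$, since $\eta(T[1])=0$. We assume (a) for $V$, and prove (a) for $V'$ together with (b) and (c).

Suppose first that $\epsilon(\calt^+)=\epsilon(\calt^-)=0$. Subtracting the equations $x_k+x_k^*=\alpha$ for the two torsion classes gives $d_k+d_k^*=\sum_{j\ne k}a_jd_j$. Hence $\eta(V)=\eta(V')$, and
\[\sum_{j\ne k}d_j\psi'_j+d_k^*\psi'_k=\sum_{j\ne k}d_j\psi_j+\Big(\sum_{j\neq k}a_jd_j-d_k^*\Big)\psi_k=\sum_jd_j\psi_j.\]
This proves all three statements. If both types are 1, the argument is the same with $\bar a$ in place of $a$.

Suppose now that the types differ. Subtracting the two equations gives
\begin{equation}\label{eq differ}
(d_k+d_k^*)\,\nu=\begin{cases}d(\bar E)\,\nu-\psi_k&\text{if }\epsilon(\calt^-)=0,\ \epsilon(\calt^+)=1,\\
d(E)\,\nu+\psi_k&\text{if }\epsilon(\calt^-)=1,\ \epsilon(\calt^+)=0.\end{cases}
\end{equation}
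So $\psi_k$ is an integer multiple of $\nu$. Since $\psi_k$ is part of a basis, $\psi_k=\pm\nu$. By (a) for $V$, either all $d_j$ vanish, or $(d_1,\dots,d_n)=e_k$ and $\psi_k=\nu$. In both cases $d(E)=d(\bar E)=0$, and \eqref{eq differ} gives $d_k+d_k^*=1$.

In the first case of \eqref{eq differ} we obtain $\psi_k=-\nu$. So all $d_j$ vanish, $d_k^*=1$ and $\psi_k'=\nu$. In the second case, the module $t^+FV_k^*$ is a quotient of $t^+FE=t^-FE$ by Lemma~\ref{lem psi}(a). So it lies in $\calt^-$. Hence $d_k^*=0$ and $d_k=1$, that is, $\eta(V)=1$ and $\eta(V')=0$. The three statements hold in both cases.
\end{proof}

\begin{prop}\label{prop R}
Suppose that $B$ satisfies \textup{(R)} with a sequence of $\ell$ mutations. Then the bricks of $B$ along any maximal chain $\chain$ are rigid and odd. Their number is
\[m=\sum_{s=1}^{\ell}\big(\epsilon_s(\md B)-\epsilon_s(0)\big),\]
where $\epsilon_s$ is the type of the $s$-th step. In particular, $m$ does not depend on $\chain$, and $m\le\ell$.
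\end{prop}
\begin{proof}
For the cover $\calt_j^-\subsetneq\calt_j^+$ we have $\eta(T[1])=0$ and $\eta(T)=1$. So some step satisfies the hypothesis of Lemma~\ref{lem wall}(c). For this step, $N_j\cong t_j^+M/t_j^-M$ with $M=FV_k^*$. The module $M$ is $\tau$-rigid by (M1), so $N_j$ is rigid by Lemma~\ref{lem layer}. Moreover $\dv N_j=\psi_k'$, so $N_j$ is odd by Lemma~\ref{lem psi}(b).

Apply Lemma~\ref{lem chain} to $M=\bigoplus_sFV^{(s)}$. This gives finitely many covers in $\chain$, and exactly $m$ of them have $\eta(T)=1$. Sum the identity of Lemma~\ref{lem wall}(b) over all steps and all these covers. The left hand side telescopes in $s$ and gives $m$. The right hand side telescopes along the chain, because $\epsilon_s(\calt)$ depends only on $tM$. This is the stated formula.
\end{proof}

\subsection{Homogeneous potentials}
We begin with an elementary lemma.

\begin{lemma}\label{lem krull}
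Let $y_1,\dots,y_s$ be commuting variables of degrees $w_1,\dots,w_s\in\ZZ$. For each $i$, let $h_i\in(y_1,\dots,y_s)^2$ be zero or homogeneous of degree $1-w_i$. If $\kb[[y_1,\dots,y_s]]/(h_1,\dots,h_s)$ is finite-dimensional, then $s=0$.
\end{lemma}
\begin{proof}
Let $I_+=\{i\mid w_i\ge1\}$ and $I_-=\{i\mid w_i\le0\}$. If we set the variables in $I_-$ to zero, then only relations $h_i$ with $i\in I_-$ can remain nonzero, for degree reasons. By Krull's height theorem, at least $|I_+|$ of them do. If we set the variables in $I_+$ to zero, then only relations $h_i$ with $i\in I_+$ can remain nonzero, and at least $|I_-|$ of them do. So $|I_+|=|I_-|$, and in each case all the relations in question remain nonzero.

Suppose that $s>0$. Let $v\ge1$ be the minimum of $w_i$ on $I_+$, and let $v'\ge0$ be the minimum of $-w_i$ on $I_-$. Since the relations have order at least two, the first specialization gives $1+v'\ge2v$, and the second gives $v-1\ge2v'$. Then $1+v'\ge2+4v'$, a contradiction.
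\end{proof}

\begin{prop}\label{prop G}
Suppose that $B$ satisfies \textup{(G)}. Then the bricks of $B$ along any maximal chain are rigid and odd.
\end{prop}
\begin{proof}
The function $\deg$ defines a $\ZZ$-grading on $B$. So the multiplicative group $\kb^\times$ acts on $B$ by algebra automorphisms, and hence on the Grassmannian of right ideals of $B$. The tangent space of this Grassmannian at $J_j$ is $\Hom(J_j,B/J_j)=0$. Thus $J_j$ is an isolated point, and it is fixed by the connected group $\kb^\times$. So the $J_j$ are homogeneous, and $L_j$ is a graded module.

An indecomposable graded module is indecomposable as an ungraded module \cite[Theorem 3.2]{GG}. Hence $Y=Y_j$ has a grading. Then $A=A_j$ is a graded algebra, $N=N_j\cong Y/(\rad A)Y$ is a graded module, and the equivalence $\Hom(Y,-)$ respects the gradings. Let $R$ be the kernel of $Y\to N$. There are degree-preserving maps
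\begin{equation}\label{eq ext A}
\Ext^1_A(\kb,\kb)\cong\Ext^1(N,N),\qquad\Ext^2_A(\kb,\kb)\cong\Ext^1(R,N)\hookrightarrow\Ext^2(N,N),
\end{equation}
where the last map is injective because $\Ext^1(Y,N)=0$.

We now use the standard self-dual complex of projective bimodules over a Jacobian algebra, see \cite{Gi,Bo}. Its terms are indexed by the vertices, the arrows, the relations $\partial_\beta W$, and again the vertices. Its first three terms are the beginning of a projective resolution of $B$. Write $N(i)$ for the vector space of $N$ at the vertex $i$. The bimodule complex gives a complex
\[C^0\xrightarrow{\ \delta\ }C^1\xrightarrow{\ H\ }DC^1\xrightarrow{\ \pm D\delta\ }DC^0,\qquad C^0=\bigoplus_{i\in Q_0}\End_\kb N(i),\quad C^1=\bigoplus_{\beta\colon i\to i'}\Hom_\kb(N(i),N(i')).\]
Here $H$ is the Hessian at $N$ of the trace of $W$, so it is symmetric. The cohomology is $\End N$ in degree 0 and $\Ext^1(N,N)$ in degree 1, and it contains $\Ext^2(N,N)$ in degree 2. Put $K=\coker\delta$. Then $H$ induces a symmetric map $\bar H\colon K\to DK$, and
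\begin{equation}\label{eq hessian}
\Ext^1(N,N)=\ker\bar H,\qquad\Ext^2(N,N)\hookrightarrow\coker\bar H\cong D\ker\bar H.
\end{equation}

An element $(\xi_\beta)$ of $C^1$ has internal degree $d$ if each $\xi_\beta$ is homogeneous of degree $\deg\beta+d$. The relation $\partial_\beta W$ has degree $1-\deg\beta$, and a homogeneous endomorphism of nonzero degree has trace zero. So the part of internal degree $d$ of the third term of the complex is $D(C^1_{-1-d})$. It follows from \eqref{eq ext A} and \eqref{eq hessian} that
\[\dim\Ext^2_A(\kb,\kb)_d\le\dim\Ext^1_A(\kb,\kb)_{-1-d}\qquad\text{for all }d\in\ZZ.\]

The graded spaces $\Ext^1_A(\kb,\kb)$ and $\Ext^2_A(\kb,\kb)$ are dual to the spaces of minimal generators and of minimal relations of $A$. Let $w_1,\dots,w_s$ be the degrees of a minimal system of homogeneous generators of $\rad A$. By the inequality, $A$ is the quotient of the complete free algebra on these generators by $s$ relations of order at least two, some possibly zero, of degrees $1-w_1,\dots,1-w_s$. The largest commutative quotient of $A$ is finite-dimensional, so $s=0$ by Lemma~\ref{lem krull}. Hence $N$ is rigid.

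Now $\bar H$ is bijective by \eqref{eq hessian}, so $K_d\cong D(K_{-1-d})$ for all $d$. Since $d\ne-1-d$, the dimension of $K$ is even. Therefore $q(\dv N)=\dim C^0-\dim C^1=1-\dim K$ is odd.
\end{proof}

\section{Syzygy categories of finite type}\label{sect 6}

\subsection{The Euler form of the endomorphism algebra}
Assume in this subsection that the bricks $N_j$ are rigid and odd. Replace $U$ by the basic module $P_1\oplus\dots\oplus P_m$, and put $\Lambda=\End U$. This algebra is quasi-hereditary, so it has finite global dimension. Let $\chi$ be its Euler form.

\begin{lemma}\label{lem even}
Let $S$ be the simple $\Lambda$-module corresponding to a non-projective summand of $U$. Then $\chi(S,S)$ is even.
\end{lemma}
\begin{proof}
Let $e\in\Lambda$ be the idempotent of the summand $B$ of $U$. The exact functor $M\mapsto Me$ induces a homomorphism $\phi\colon K_0(\md\Lambda)\to\ZZ^n$. It sends $\Hom(U,X)$ to $\dv X$, and it sends $S$ to $0$. We have
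\[\chi(x,y)-\chi(y,x)=\langle\phi x,\phi y\rangle_a\qquad\text{for all }x,y\in K_0(\md\Lambda).\]
Indeed, both sides are bilinear by (M2), and they agree on projective modules because $U$ is rigid. Evaluating on simple $B$-modules shows that $\langle-,-\rangle_a\equiv(-,-)$ modulo 2. Hence the function
\[x\longmapsto\chi(x,x)-q(\phi x)\pmod2\]
is additive.

The standard modules $\Theta_j=\Hom(U,N_j)$ form a basis of $K_0(\md\Lambda)$ and satisfy $\chi(\Theta_j,\Theta_j)=1$. Since the $N_j$ are odd, the function vanishes on this basis. So it vanishes on $S$.
\end{proof}

\subsection{The components of the syzygy category}
Suppose that $B$ is syzygy-finite. Then $\scmp B$ is the product of the triangulated subcategories given by the connected components of its Auslander-Reiten quiver. Let $\cals$ be one of them. We use the following facts from \cite{XZ} and \cite[Sections 2, 4 and 5]{Am1}.

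The Auslander-Reiten quiver of $\cals$ is $\ZZ\Delta/G$, where $\Delta$ is a simply laced Dynkin quiver and $G$ is infinite cyclic. The group $G$ has a generator $g$ of the following form, with $a\ge1$. If $\Delta=\mathbb A_{2s}$, then $g=\sigma^a$, where $\sigma=\tau^s[1]$ satisfies $\sigma^2=\tau^{-1}$. Otherwise $g=\varphi\tau^{-a}$, where $\varphi$ has finite order. In particular, $G$ acts freely on the vertices.

Identify the vertices of $\ZZ\Delta$ with the indecomposable objects of $\cald=\cald^b(\md\kb\Delta)$. There is a functor $\pi$ from these onto the indecomposable objects of $\cals$ which induces the projection on vertices, commutes with $[1]$ on objects, and induces bijections
\begin{equation}\label{eq covering}
\bigoplus_{g'\in G}\Hom_\cald(x,g'y)\cong\Hom_\cals(\pi x,\pi y).
\end{equation}

\begin{lemma}\label{lem components}
There is an integer $r\ge1$ such that $g^r=\tau^{-1}[2]$ on $\ZZ\Delta$. Moreover, the following hold.
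\begin{itemize}
\item[(a)] If $r=1$ then $\cals$ is triangle equivalent to $\calc^2_\Delta$.
\item[(b)] The preimage of a 3-cluster-tilting object of $\cals$ is a $G$-invariant 3-cluster-tilting object of $\calc^2_\Delta$.
\item[(c)] If $\cals$ has a 3-cluster-tilting object, then $r=1$, or $\Delta=\mathbb A_{2s}$ and $r\in\{2,4\}$. In all cases $r$ divides $|\Delta_0|$.
\end{itemize}
\end{lemma}
\begin{proof}
On $\ZZ\Delta$ we have $\tau^{-1}[2]=\tau^{-h-1}$, where $h$ is the Coxeter number. Since $\cals$ is 3-Calabi-Yau, this automorphism maps each vertex $x$ to some $g^rx$. Comparing horizontal displacements gives $ra=2(h+1)$ if $\Delta=\mathbb A_{2s}$, and $ra=h+1$ otherwise. So $r$ does not depend on $x$. The cyclic group $\bar G=G/\langle g^r\rangle$ of order $r$ acts freely on the indecomposable objects of $\calc^2_\Delta$, and \eqref{eq covering} gives
\[\Hom_\cals(\pi x,\pi y[i])\cong\bigoplus_{g'\in\bar G}\Hom_{\calc^2_\Delta}(x,g'y[i]).\]
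This implies (b).

(a) If $r=1$, the same formula shows that $X=\pi(\kb\Delta)$ is 3-cluster-tilting, that $\Hom_\cals(X,X[-1])=0$, and that $\pi$ induces an isomorphism $\kb\Delta\cong\End_\cals X$. An algebraic 3-Calabi-Yau category with such an object is triangle equivalent to $\calc^2_\Delta$, by \cite[Theorem 4.2]{KR2}.

(c) A basic 3-cluster-tilting object of $\calc^2_\Delta$ has $|\Delta_0|$ summands \cite{Th,Zh}. So $r$ divides $|\Delta_0|$, by (b). For the types $\mathbb A_p$, $\mathbb D_p$, $\mathbb E_6$, $\mathbb E_7$, $\mathbb E_8$, the pair $(|\Delta_0|,h+1)$ is
\[(p,p+2),\quad(p,2p-1),\quad(6,13),\quad(7,19),\quad(8,31).\]
These pairs are coprime, except for $\mathbb A_p$ with $p$ even. In that case $r$ divides $p$ and $2(p+2)$, so it divides 4.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm finite}
Suppose that $B$ satisfies \textup{(R)} or \textup{(G)}. Then $B$ is syzygy-finite if and only if $\scmp B$ is triangle equivalent to $\calc^2_\Delta$ for a possibly empty disjoint union $\Delta$ of Dynkin quivers of types $\mathbb{A,D,E}$. In this case $|\Delta_0|=m-n$.
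\end{thm}
\begin{proof}
The categories $\calc^2_\Delta$ have finitely many indecomposable objects, so the condition is sufficient. Let $B$ be syzygy-finite, and let $\cals$ be a component of $\scmp B$. By Theorem~\ref{thm rigid}, the summands of $U$ that lie in $\cals$ form a 3-cluster-tilting object. By Lemma~\ref{lem components}, it suffices to exclude the case $\Delta=\mathbb A_{2s}$ with $r\in\{2,4\}$. The last statement then follows by counting the non-projective summands of $U$.

Suppose that this case occurs. We use the model of Baur and Marsh \cite{BM}, see also \cite[Section 2]{SS1}. The indecomposable objects of $\calc^2_{\mathbb A_{2s}}$ are the 2-diagonals of a regular polygon with $4s+4$ vertices. These are the diagonals $(i,j)$ with $j-i$ odd. The mesh ending in $(i,j)$ starts in $(i-2,j-2)$ and has middle terms $(i-2,j)$ and $(i,j-2)$, where boundary edges are read as zero. Both $\tau$ and $[1]$ act by rotations, so $\bar G$ is a group of rotations of order $r$. The 3-cluster-tilting objects are the quadrangulations. So $U$ gives a $\bar G$-invariant quadrangulation $\mathcal Q$.

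The diameters of the polygon are not 2-diagonals. Hence the center lies in the interior of a quadrilateral of $\mathcal Q$, and this quadrilateral is $\bar G$-invariant. At least one of its sides is a 2-diagonal $\gamma$, and the orbit of $\gamma$ consists of $r$ of its sides. The two quadrilaterals adjacent to $\gamma$ form a hexagon. Exactly $r-1$ sides of this hexagon lie in the orbit of $\gamma$.

Let $S$ be the simple $\Lambda$-module corresponding to the summand $\pi\gamma$ of $U$. For $X\in\cmp B$ put
\[\theta(X)=\chi(\Hom(U,X),S).\]
Then $\theta(\pi\gamma)=1$, and $\theta$ vanishes on all other indecomposable summands of $U$, including the projective ones. Let $0\to X'\to Y\to X\to0$ be an almost split sequence in $\cmp B$. The cokernel of $\Hom(U,Y)\to\Hom(U,X)$ is zero if $X\notin\add U$, and it is $S$ if $X=\pi\gamma$.

Regard $\theta$ as a function on 2-diagonals by means of $\pi$, extend it by zero to the boundary edges, and put
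\[\partial(i,j)=\theta(i,j)+\theta(i-2,j-2)-\theta(i-2,j)-\theta(i,j-2)\]
for every 2-diagonal $(i,j)$. By the previous paragraph, $\partial$ vanishes on the 2-diagonals that are not in $\mathcal Q$, and $\partial(\gamma)=\chi(S,S)$.

Let $v_0,\dots,v_5$ be the vertices of the hexagon in cyclic order, with indices modulo 6, such that $\gamma=(v_0,v_3)$. Consecutive vertices have opposite parity. For $l\in\{0,2,4\}$, let $\Sigma_l$ be the set of all $(i,j)$ with
\[i\in\{v_l+2,v_l+4,\dots,v_{l+2}\},\qquad j\in\{v_{l+3}+2,v_{l+3}+4,\dots,v_{l+5}\}.\]
The sum of $\partial$ over $\Sigma_l$ telescopes to
\[\theta(v_l,v_{l+3})+\theta(v_{l+2},v_{l+5})-\theta(v_l,v_{l+5})-\theta(v_{l+2},v_{l+3}).\]
Every element of $\Sigma_l$ is a 2-diagonal that crosses the diagonal $(v_l,v_{l+3})$ of the hexagon. So the only member of $\mathcal Q$ that can lie in $\Sigma_l$ is $\gamma$. It lies in $\Sigma_4$. It does not lie in $\Sigma_0$, since it does not cross itself, and it does not lie in $\Sigma_2$, for parity reasons.

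Add the three sums. Each of the three long diagonals of the hexagon occurs twice, and each side occurs once. We obtain
\[\chi(S,S)=\partial(\gamma)\equiv\sum_{l=0}^5\theta(v_l,v_{l+1})=r-1\pmod2.\]
Since $r$ is even, this contradicts Lemma~\ref{lem even}.
\end{proof}

\section{Consequences of the main results}\label{sect 7}

\subsection{Generalized cluster categories}

\begin{corollary}\label{cor dg}
Suppose that $\kb$ has characteristic zero and that $B$ satisfies \textup{(R)} or \textup{(G)}. Then there is a dg algebra $\Pi$ with $H^i\Pi=0$ for $i>0$, with $H^0\Pi\cong\underline{\End}\,U$ and with $\cald_{fd}(\Pi)\subset\operatorname{per}\Pi$, together with a triangle equivalence
\[\operatorname{per}\Pi/\cald_{fd}(\Pi)\simeq\scmp B\]
that sends $\Pi$ to $U$.
\end{corollary}
\begin{proof}
In characteristic zero, the main theorem of \cite{KaY} gives such a presentation for every algebraic $d$-Calabi-Yau triangulated category with a $d$-cluster-tilting object. By Theorem~\ref{thm rigid} it applies to $\scmp B$ and $U$, with $d=3$.
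\end{proof}

\subsection{Lengths of reddening sequences}

\begin{corollary}\label{cor length}
Let $(Q,W)$ be a nondegenerate Jacobi-finite quiver with potential with Jacobian algebra $B$, and suppose that $Q$ has a reddening sequence. Then $m$ does not depend on the chain $\chain$, and every reddening sequence of $Q$ has length at least $m$. If $B$ is syzygy-finite of type $\Delta$, then $m=|Q_0|+|\Delta_0|$.
\end{corollary}
\begin{proof}
This follows from Remark~\ref{rem reddening}, Proposition~\ref{prop R} and Theorem~\ref{thm finite}.
\end{proof}

\subsection{Closed surfaces}

\begin{corollary}\label{cor surface}
Let $\kb=\mathbb C$. Consider a closed oriented surface with at least two punctures, and at least six if it is a sphere. Let $B$ be the Jacobian algebra of the Labardini-Fragoso potential of an ideal triangulation. Then $\md B$ contains a 3-cluster-tilting module whose endomorphism algebra is quasi-hereditary.
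\end{corollary}
\begin{proof}
The potential is nondegenerate \cite{LF}, the algebra $B$ is finite-dimensional and symmetric \cite{La}, and the quiver has a maximal green sequence \cite{Mi}. So $B$ satisfies (R), and $\cmp B=\md B$. Now apply Theorems~\ref{thm rigid} and \ref{main thm}(d).
\end{proof}

\section{Examples}
The following remark lets one find the bricks without constructing a maximal chain.

\begin{remark}\label{rem brick chain}
Let $N_1,\dots,N_m$ be bricks with $\Hom(N_i,N_j)=0$ for $i<j$. Suppose that $B$ has a filtration $0=J_0\subsetneq\dots\subsetneq J_m=B$ with $J_j/J_{j-1}\in\Filt N_j$. This is a brick chain filtration in the sense of \cite{Ri}. Let $\calt_j$ be the smallest torsion class containing $N_1,\dots,N_j$, and refine these classes to a maximal chain $\chain$.

Let $\calt_{j-1}\subset\calt\subset\calt_j$. If $tN_j\ne0$, then $tN_j$ receives a nonzero map from some $N_i$ with $i\le j$. This forces $i=j$ and $tN_j=N_j$. Hence $tB$ is $J_{j-1}$ or $J_j$, and $N_1,\dots,N_m$ are the bricks of $B$ along $\chain$.
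\end{remark}

\begin{example}
Let $B$ be a dimer tree algebra with $n$ vertices whose checkerboard polygon has $2N$ vertices. Then $\scmp B\simeq\calc^2_{\mathbb A_{N-2}}$ by \cite{SS1,SS2}. So every brick chain filtration of $B$ has exactly $n+N-2$ layers, and it determines a quadrangulation of the polygon. Every cycle is zero in $B$ \cite{SS1}, so the potential is rigid and hence nondegenerate \cite{DWZ}. Thus every reddening sequence of the quiver has length at least $n+N-2$.
\end{example}

\begin{example}\label{ex nakayama}
This example shows that Theorems~\ref{thm2} and \ref{thm3} fail without a hypothesis on $B$. Let $Q$ be the oriented cycle $c\colon1\to2\to\dots\to n\to1$ with $n\ge3$. Let $W=c^r$, where $r\ge2$ is invertible in $\kb$. Then $B$ is the self-injective Nakayama algebra of Loewy length $nr-1$. Its stable Auslander-Reiten quiver is $\ZZ\mathbb A_{nr-2}/\langle\tau^n\rangle$, so $r$ is the integer of Lemma~\ref{lem components}.

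Write $[i,j]$ for the uniserial module with composition factors $i,i+1,\dots,j$ from top to socle. By Remark~\ref{rem brick chain}, there is a chain with the $2n-1$ bricks
\[[1,1],\ [1,2],\ \dots,\ [1,n],\ [2,n],\ \dots,\ [n,n].\]
All of them are rigid, except possibly $N_n=[1,n]$, for which $A_n=\kb[x]/(x^{r-1})$. Theorem~\ref{main thm} gives
\[\underline{\calr}_U\simeq\smd\kb[x]/(x^{r-1}).\]

If $r\ge3$, then $r$ does not divide $nr-2$. So $\scmp B$ has no 3-cluster-tilting object at all, by Lemma~\ref{lem components}(c).

If $r=2$, then $U$ is 3-cluster-tilting. However, $\scmp B$ has tree class $\mathbb A_{2n-2}$ and only half as many indecomposable objects as $\calc^2_{\mathbb A_{2n-2}}$, so it is not a 2-cluster category. In this case the brick $N_n$ is rigid but not odd, since $q(\dv N_n)=0$.
\end{example}

\begin{thebibliography}{CDRSW}

\bibitem[AIR]{AIR} T. Adachi, O. Iyama and I. Reiten, $\tau$-tilting theory, \emph{Compos. Math.} {\bf 150} (2014), 415--452.

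\bibitem[Am1]{Am1} C. Amiot, On the structure of triangulated categories with finitely many indecomposables, \emph{Bull. Soc. Math. France} {\bf 135} (2007), 435--474.

\bibitem[Am2]{Am2} C. Amiot, Cluster categories for algebras of global dimension 2 and quivers with potential, \emph{Ann. Inst. Fourier} {\bf 59} (2009), 2525--2590.

\bibitem[AO]{AO} C. Amiot and S. Oppermann, Cluster equivalence and graded derived equivalence, \emph{Doc. Math.} {\bf 19} (2014), 1155--1206.

\bibitem[BKT]{BKT} P. Baumann, J. Kamnitzer and P. Tingley, Affine Mirkovi\'c-Vilonen polytopes, \emph{Publ. Math. IH\'ES} {\bf 120} (2014), 113--205.

\bibitem[BM]{BM} K. Baur and B. Marsh, A geometric description of $m$-cluster categories, \emph{Trans. Amer. Math. Soc.} {\bf 360} (2008), 5789--5803.

\bibitem[Bo]{Bo} R. Bocklandt, Graded Calabi Yau algebras of dimension 3, \emph{J. Pure Appl. Algebra} {\bf 212} (2008), 14--32.

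\bibitem[BoM]{BoM} B. B\"ohmler and R. Marczinzik, A cluster tilting module for a representation-infinite block of a group algebra, \emph{J. Algebra} {\bf 589} (2022), 483--494.

\bibitem[BIRS]{BIRS} A. B. Buan, O. Iyama, I. Reiten and J. Scott, Cluster structures for 2-Calabi-Yau categories and unipotent groups, \emph{Compos. Math.} {\bf 145} (2009), 1035--1079.

\bibitem[CGL]{CGL} X. Chen, S. Geng and M. Lu, The singularity categories of the cluster-tilted algebras of Dynkin type, \emph{Algebr. Represent. Theory} {\bf 18} (2015), 531--554.

\bibitem[CDRSW]{CDRSW} E. Cormier, P. Dillery, J. Resh, K. Serhiyenko and J. Whelan, Minimal length maximal green sequences and triangulations of polygons, \emph{J. Algebraic Combin.} {\bf 44} (2016), 905--930.

\bibitem[DK]{DK} R. Dehy and B. Keller, On the combinatorics of rigid objects in 2-Calabi-Yau categories, \emph{Int. Math. Res. Not.} (2008), rnn029.

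\bibitem[DIRRT]{DIRRT} L. Demonet, O. Iyama, N. Reading, I. Reiten and H. Thomas, Lattice theory of torsion classes: beyond $\tau$-tilting theory, \emph{Trans. Amer. Math. Soc. Ser. B} {\bf 10} (2023), 542--612.

\bibitem[DeK]{DeK} L. Demonet and B. Keller, A survey on maximal green sequences, arXiv:1904.09247.

\bibitem[DWZ]{DWZ} H. Derksen, J. Weyman and A. Zelevinsky, Quivers with potentials and their representations I: Mutations, \emph{Selecta Math.} {\bf 14} (2008), 59--119.

\bibitem[DR]{DR} V. Dlab and C. M. Ringel, The module theoretical approach to quasi-hereditary algebras, in: \emph{Representations of algebras and related topics}, London Math. Soc. Lecture Note Ser. 168, 1992, 200--224.

\bibitem[Er]{Er} K. Erdmann, Some cluster tilting modules for weighted surface algebras, arXiv:2101.11499.

\bibitem[Fe]{Fe} J. Fei, Combinatorics of $F$-polynomials, \emph{Int. Math. Res. Not.} (2023), 7578--7615.

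\bibitem[FZ]{FZ} S. Fomin and A. Zelevinsky, Cluster algebras IV: Coefficients, \emph{Compos. Math.} {\bf 143} (2007), 112--164.

\bibitem[GMS]{GMS} A. Garver, T. McConville and K. Serhiyenko, Minimal length maximal green sequences, \emph{Adv. in Appl. Math.} {\bf 96} (2018), 76--138.

\bibitem[GLS]{GLS} C. Geiss, B. Leclerc and J. Schr\"oer, Kac-Moody groups and cluster algebras, \emph{Adv. Math.} {\bf 228} (2011), 329--433.

\bibitem[Gi]{Gi} V. Ginzburg, Calabi-Yau algebras, arXiv:math/0612139.

\bibitem[GG]{GG} R. Gordon and E. L. Green, Graded Artin algebras, \emph{J. Algebra} {\bf 76} (1982), 111--137.

\bibitem[HI]{HI} N. Hanihara and O. Iyama, Enhanced Auslander-Reiten duality and Morita theorem for singularity categories, arXiv:2209.14090.

\bibitem[IO]{IO} O. Iyama and S. Oppermann, Stable categories of higher preprojective algebras, \emph{Adv. Math.} {\bf 244} (2013), 23--68.

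\bibitem[IR]{IR} O. Iyama and I. Reiten, 2-Auslander algebras associated with reduced words in Coxeter groups, \emph{Int. Math. Res. Not.} (2011), 1782--1803.

\bibitem[IY]{IY} O. Iyama and Y. Yoshino, Mutation in triangulated categories and rigid Cohen-Macaulay modules, \emph{Invent. Math.} {\bf 172} (2008), 117--168.

\bibitem[KaY]{KaY} M. Kalck and D. Yang, Relative singularity categories III: Cluster resolutions, arXiv:2006.09733.

\bibitem[Ke]{Ke} B. Keller, Deformed Calabi-Yau completions, \emph{J. Reine Angew. Math.} {\bf 654} (2011), 125--180.

\bibitem[KR]{KR} B. Keller and I. Reiten, Cluster-tilted algebras are Gorenstein and stably Calabi-Yau, \emph{Adv. Math.} {\bf 211} (2007), 123--151.

\bibitem[KR2]{KR2} B. Keller and I. Reiten, Acyclic Calabi-Yau categories, \emph{Compos. Math.} {\bf 144} (2008), 1332--1348.

\bibitem[KY]{KY} B. Keller and D. Yang, Derived equivalences from mutations of quivers with potential, \emph{Adv. Math.} {\bf 226} (2011), 2118--2168.

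\bibitem[KMY]{KMY} Y. Kimura, H. Minamoto and K. Yamaura, Tilting theory for finite dimensional 1-Iwanaga-Gorenstein algebras, arXiv:2210.06211.

\bibitem[Kr]{Kr} T. Kringeland, Non-orbit 3-representation-finite symmetric algebras, arXiv:2607.18497.

\bibitem[LF]{LF} D. Labardini-Fragoso, Quivers with potentials associated to triangulated surfaces, part IV: removing boundary assumptions, \emph{Selecta Math.} {\bf 22} (2016), 145--189.

\bibitem[La]{La} S. Ladkani, On Jacobian algebras from closed surfaces, arXiv:1207.3778.

\bibitem[Lu]{Lu} M. Lu, Singularity categories of some 2-CY-tilted algebras, \emph{Algebr. Represent. Theory} {\bf 19} (2016), 1257--1295.

\bibitem[LZ]{LZ} M. Lu and B. Zhu, Singularity categories of Gorenstein monomial algebras, \emph{J. Pure Appl. Algebra} {\bf 225} (2021), 106651.

\bibitem[Mi]{Mi} M. Mills, Maximal green sequences for quivers of finite mutation type, \emph{Adv. Math.} {\bf 319} (2017), 182--210.

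\bibitem[Pa]{Pa} Y. Palu, Cluster characters for 2-Calabi-Yau triangulated categories, \emph{Ann. Inst. Fourier} {\bf 58} (2008), 2221--2248.

\bibitem[Pr]{Pr} M. Pressland, Calabi-Yau properties of Postnikov diagrams, \emph{Forum Math. Sigma} {\bf 10} (2022), e56.

\bibitem[Ri]{Ri} C. M. Ringel, Brick chain filtrations, arXiv:2411.18427.

\bibitem[SS1]{SS1} R. Schiffler and K. Serhiyenko, A geometric model for syzygies over 2-Calabi-Yau tilted algebras, arXiv:2106.06496.

\bibitem[SS2]{SS2} R. Schiffler and K. Serhiyenko, A geometric model for syzygies over 2-Calabi-Yau tilted algebras II, \emph{Int. Math. Res. Not.} (2023), rnad078.

\bibitem[SS3]{SS3} R. Schiffler and K. Serhiyenko, On Gorenstein algebras of finite Cohen-Macaulay type: dimer tree algebras and their skew group algebras, \emph{J. Algebra} {\bf 660} (2024), 91--133.

\bibitem[SS4]{SS4} R. Schiffler and K. Serhiyenko, On syzygy categories over Iwanaga-Gorenstein algebras: Reduction, minimality and finiteness, arXiv:2510.07405.

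\bibitem[Th]{Th} H. Thomas, Defining an $m$-cluster category, \emph{J. Algebra} {\bf 318} (2007), 37--46.

\bibitem[Tr]{Tr} H. Treffinger, An algebraic approach to Harder-Narasimhan filtrations, arXiv:1810.06322.

\bibitem[XZ]{XZ} J. Xiao and B. Zhu, Locally finite triangulated categories, \emph{J. Algebra} {\bf 290} (2005), 473--490.

\bibitem[Zh]{Zh} B. Zhu, Generalized cluster complexes via quiver representations, \emph{J. Algebraic Combin.} {\bf 27} (2008), 35--54.

\end{thebibliography}
\end{document}
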